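\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Self-similar gelling solutions for the coagulation equation\\ beyond the diagonal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonacini, Niethammer and Vel\'azquez constructed a self-similar gelling solution of Smoluchowski's equation for the diagonal kernel of large homogeneity $\gamma$. We prove existence and uniqueness for every homogeneous kernel under which only clusters of size ratio at most $R$ react, provided $\gamma>\bar\gamma(R)$. The threshold is finite for every $R$ and tends to $1$ as $R\to1$. Existence persists under small long-range perturbations of at most linear growth, and near the diagonal the solutions are linearly unstable. Some restriction on the kernel is necessary: for every $\gamma>1$ we construct a continuous positive kernel, sublinear in the larger size, which has no self-similar gelling solution.
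\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's coagulation equation
\begin{equation}\label{smol}
\partial_t f(\xi,t)=\frac12\int_0^\xi K(\xi-\zeta,\zeta)f(\xi-\zeta,t)f(\zeta,t)\de\zeta-f(\xi,t)\int_0^\infty K(\xi,\zeta)f(\zeta,t)\de\zeta
\end{equation}
governs the size distribution of clusters which merge in pairs at the rate $K$. If $K$ is homogeneous of degree $\gamma>1$ and locally bounded below near the diagonal, mass escapes to infinite size in finite time \cite{EMP,Fou}. This is called gelation. Scaling theory predicts a self-similar approach to the gelation time, with an exponent that solves a nonlinear eigenvalue problem \cite{Ley}.

For the solvable kernel $K=\xi\zeta$ the prediction is a theorem of Menon and Pego \cite{MP}. Breschi and Fontelos \cite{BF} obtained self-similar solutions for perturbations of this kernel, without a proof of positivity. Eggers and Fontelos \cite{EF} treated $K=(\xi\zeta)^{\gamma/2}$ by asymptotics and numerics. For the diagonal kernel $K=\xi^{1+\gamma}\delta(\xi-\zeta)$, Leyvraz \cite{Ley} gave numerical evidence for a unique exponent. The result closest to ours is due to Bonacini, Niethammer and Vel\'azquez \cite[Theorem~5.1]{BNV}: for the diagonal kernel and all sufficiently large $\gamma$ there is a positive, exponentially decaying profile. Their exponent is locally unique.

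The aim of this paper is to remove the assumption that only equal sizes react. The profile equation then contains both delayed and advanced terms, so that it cannot be solved by shooting from the origin.

\subsection{Self-similar solutions}

We write $\bar s=1-s$ and describe a symmetric kernel of homogeneity $\gamma$ by the measure
\[
\kappa(\mathrm ds)=(s\bar s)^{-\gamma-1}K(s,\bar s)\de s\qquad\text{on }(0,\tfrac12].
\]
Any nonzero, nonnegative Radon measure $\kappa$ on $(0,\frac12]$ is allowed. The diagonal kernel corresponds to $\kappa=2^{\gamma-1}\delta_{1/2}$. The kernel has \emph{range $R$} if $\kappa$ is supported in $[s_0,\frac12]$, where $s_0=\frac1{1+R}$. This means that $K$ vanishes when the ratio of the two sizes exceeds $R$.

We look for solutions
\[
f(\xi,t)=\frac{\Phi(x)}{(T-t)\,\xi^{\gamma+1}},\qquad x=(T-t)^b\xi,\qquad b>0,
\]
and set $\beta=1/b$ and $p=\gamma-1$. The mass balance for the clusters larger than a given size turns \eqref{smol} into
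\begin{equation}\label{flux}
\Phi(x)=(p-\beta)\int_x^\infty\Bigl(\frac xz\Bigr)^p\Phi(z)\frac{\de z}z+\beta J(x),
\end{equation}
where
\[
J(x)=\int\kappa(\mathrm ds)\int_x^\infty\Bigl(\frac xz\Bigr)^p\bigl(s\one_{sz\le x}+\bar s\one_{\bar sz\le x}\bigr)\Phi(sz)\Phi(\bar sz)\frac{\de z}z .
\]
If $K$ is a function, $x^{-p}J(x)$ is the usual flux $\int_0^x\int_{x-y}^\infty yK(y,z)F(y)F(z)\de z\de y$ of $F=x^{-\gamma-1}\Phi$. For the diagonal kernel, differentiating \eqref{flux} gives the equation of \cite{BNV}.

A continuous solution $\Phi\ge0$ of \eqref{flux} on $(0,\infty)$ is \emph{localized} if
\[
\lim_{x\to0}x^{-\beta}\Phi(x)\in(0,\infty),\qquad\lim_{x\to\infty}\Phi(x)=0.
\]
The first condition says that $f(\cdot,T^-)$ is finite and nonzero. A \emph{gelling profile} is a localized solution which decays exponentially. Dilations $\Phi(\lambda\,\cdot)$ preserve both notions. Multiplying $\kappa$ by a constant divides $\Phi$ by that constant, so a kernel of finite range can be normalized to a probability measure.

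\subsection{The eigenvalue problem}

Our main result is Theorem~\ref{thm:main}. It states that \emph{every} kernel of range $R$ and homogeneity $\gamma>\bar\gamma(R)$ has a gelling profile for exactly one $b>0$, and that the profile is unique up to dilation. No regularity, and no positivity on the diagonal, is assumed. The threshold $\bar\gamma(R)$ is finite for all $R$ and tends to $1$ as $R\to1$. Thus kernels of arbitrary shape are covered when $\gamma$ is large, and all sufficiently narrow kernels are covered for each $\gamma>1$.

Existence persists if one adds a small kernel that grows at most linearly in the larger size. As a consequence, a kernel comparable to $\min(\xi,\zeta)^\mu\max(\xi,\zeta)^\nu$ with $\mu$ large has a gelling profile if and only if $\nu\le1$ (Corollary~\ref{cor:power}). For kernels close to the diagonal the profile has many unstable modes (Proposition~\ref{prop:unstable}). A related instability was found for $\gamma=1$ in \cite{HNV}.

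One might hope for a gelling profile whenever $K(1,\zeta)=O(\zeta)$, the usual condition imposed to avoid instantaneous gelation \cite{vD}. This is false. Theorem~\ref{thm:non} gives, for every $\gamma>1$, a continuous positive kernel with $K(1,\zeta)=o(\zeta)$ and no gelling profile for any $b$.

The threshold $\bar\gamma(R)$ is obtained by compactness and is not explicit. We do not know whether every kernel of finite range has a gelling profile, and we do not prove uniqueness for kernels of infinite range.

Section~\ref{sect:bounds} contains a priori bounds. Section~\ref{sect:limit} treats the two limit problems $\gamma=\infty$ and $R=1$; the proofs for the second are in the appendix. The main theorem is proved in Section~\ref{sect:main}, and kernels of infinite range are discussed in Section~\ref{sect:infinite}. The idea of perturbing an explicit exponential at $\gamma=\infty$ comes from \cite{BNV}. We also use collectively compact approximation \cite{Ans}, the counting of sign changes as in \cite{KPP,MPS}, and an exclusion of multiple humps modelled on homoclinic bifurcation theory \cite{HS}.

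\section{Integral formulation and a priori bounds}\label{sect:bounds}

The first lemma applies to all the kernels in this paper.

\begin{lemma}[Range of the exponent]\label{lem:range}
If $\int s^{\gamma-\tau}\kappa(\mathrm ds)<\infty$ for some $\tau\in(0,p)$, then every localized solution has $\beta<p$.
\end{lemma}

\begin{proof}
If $\beta\ge p$, then $\Phi\le\beta J$. The bounds $\Phi(sz)\le C(sz)^\beta$ and $\Phi(\bar sz)\le Cz^\tau$ give $J(x)\le Cx^{\beta+\tau}\int s^{\gamma-\tau}\kappa(\mathrm ds)$. This contradicts the behaviour of $\Phi$ at the origin.
\end{proof}

For $0<\beta<p$ we define
\begin{gather*}
B_\beta(\Phi,\Psi)(x)=\beta\int\kappa(\mathrm ds)\int_x^\infty\Bigl(\frac xz\Bigr)^\beta\omega\,\frac{\Phi(sz)\Psi(\bar sz)+\Psi(sz)\Phi(\bar sz)}2\,\frac{\de z}z,\\
\omega=1-s^{\gamma-\beta}\one_{sz>x}-\bar s^{\gamma-\beta}\one_{\bar sz>x}.
\end{gather*}
Since $\gamma-\beta>1$,
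\begin{equation}\label{omega}
0<\omega\le1,\qquad\omega\ge s\ \text{ if }sz\le x,\qquad\omega\le p-\beta\ \text{ if }sz>x.
\end{equation}
For bounded continuous $\Phi\ge0$, equation \eqref{flux} is equivalent to
\begin{equation}\label{fix}
\Phi=B_\beta(\Phi,\Phi).
\end{equation}
Indeed, let $m$ be the integral in \eqref{flux} and let $\tilde m=\beta\int_x^\infty(x/y)^\beta J(y)\de y/y$. By Fubini's theorem $B_\beta(\Phi,\Phi)=(p-\beta)\tilde m+\beta J$. Now $m$ is the only bounded solution of $xm'=pm-\Phi$, and a bounded solution of $x\tilde m'=\beta(\tilde m-J)$ is necessarily $\tilde m$. Hence each of \eqref{flux} and \eqref{fix} implies $m=\tilde m$.

In the rest of this section $\kappa$ is a probability measure of range $R$. Set
\[
G[\Phi](x)=\int\Phi(sx)\Phi(\bar sx)\,\kappa(\mathrm ds),\qquad
Q[\Phi]=G[\Phi]-\Phi(x)\int\Bigl(s^\gamma\Phi\bigl(\tfrac{\bar sx}s\bigr)+\bar s^\gamma\Phi\bigl(\tfrac{sx}{\bar s}\bigr)\Bigr)\kappa(\mathrm ds),
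\]
and let $Q(\cdot,\cdot)$ be the associated symmetric bilinear form. Then $x\partial_xB_\beta=\beta(B_\beta-Q)$. For bounded functions, \eqref{fix} is therefore equivalent to
\begin{equation}\label{ode}
x\Phi'=\beta\bigl(\Phi-Q[\Phi]\bigr).
\end{equation}
Equations \eqref{fix} and \eqref{ode} also make sense for $\gamma=\infty$, with $\omega=1$ and $Q=G$.

\begin{lemma}[Bounded solutions]\label{lem:bounded}
Let $0<\beta\le A$ and $p-\beta\ge1/A$, and let $\Phi\not\equiv0$ be a bounded nonnegative solution of \eqref{fix}. There is $C=C(R,A)$ such that:
\begin{itemize}
\item[(a)] $\Phi>0$, and $\Phi(z)\le C(z/x)^\beta\Phi(x)$ for $z\ge x$;
\item[(b)] $\sup\Phi\ge1$, and $\Phi\le C$ if $\Phi(0^+)=0$;
\item[(c)] if $\Phi(\infty)=0$, then $\Phi(x)\le C\Phi(s_0x)\Phi(x/2)$ for large $x$. If moreover $R=1$, then $\Phi$ decays exponentially.
\end{itemize}
\end{lemma}

\begin{proof}
We have $c\le\omega\le1$, so $cI\le\Phi\le I$ with $I(x)=\beta\int_x^\infty(x/z)^\beta G[\Phi]\de z/z$. The function $x^{-\beta}I$ is nonincreasing, which gives the inequality in (a) and the positivity of $\Phi$ near $0$. There is no first zero, because $G[\Phi]$ would be positive there. The monotonicity also gives $G[\Phi]\ge c'I^2$. Thus $xI'\le\beta I(1-c'I)$, and $I\le1/c'$ if $\Phi(0^+)=0$.

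For $\Phi^*(x)=\sup_{z\ge x}\Phi(z)$, equation \eqref{fix} yields
\begin{equation}\label{sup}
\Phi^*(x)\le\Phi^*(s_0x)\,\Phi^*(x/2).
\end{equation}
Hence $\sup\Phi\ge1$. If $\Phi(\infty)=0$, then $\Phi^*(2x)<\Phi^*(x)$ for large $x$, so $\Phi^*(x)\le C\Phi(x)$ by (a). Now (c) follows from \eqref{sup}, which we iterate when $s_0=\frac12$.
\end{proof}

\begin{lemma}[Bounds on the exponent]\label{lem:beta}
Let $\gamma\ge\gamma_0>1$. Every localized solution satisfies $1/C\le\beta\le C$, with $C=C(R,\gamma_0)$. If $R\le\frac54$, it also satisfies $p-\beta\ge1/C$.
\end{lemma}

\begin{proof}
Put $\beta_0=\min\{1,\frac{\gamma_0-1}2\}$.

\step{Step 1: the lower bound.} If $\beta\le\beta_0$, Lemma~\ref{lem:bounded} and \eqref{ode} give $|x\Phi'|\le C\beta$. At the last point where $\Phi=\frac12$, inequality \eqref{sup} gives $\frac12\le(\frac12+C\beta)^2$. So $\beta$ is bounded below. From now on let $\beta\ge\beta_0$.

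\step{Step 2: the upper bound.} Dilate $\Phi$ so that $h=x^{-\beta}\Phi$ has supremum $1$. Then
\[
h(x)=\int_{z>x}\omega\de\Pi,\qquad\mathrm d\Pi=h(sz)h(\bar sz)\de\pi,\qquad\mathrm d\pi=\beta(s\bar sz)^\beta\kappa(\mathrm ds)\frac{\de z}z.
\]
Let $\lambda=(1-s_0)^{-1/3}$. Divide $[s_0,\frac12]\times(0,\infty)$ into the cells
\[
E_{ij}=\{\lambda^{-i-1}<2s\le\lambda^{-i},\ \lambda^j\le z<\lambda^{j+1}\},
\]
and denote their masses by $\pi_{ij}$ and $\Pi_{ij}$. The number of indices $i$ depends only on $R$, and $\pi_{ij}=\lambda^{j\beta}\pi_{i0}$.

If $(s,z)\in E_{ij}$ and $(s',z')\in E_{i,j+2}$, then $sz<s'z'\le\bar s'z'<z$. By \eqref{omega}, $h\ge s_0\Pi_{ij}$ at both $s'z'$ and $\bar s'z'$. Hence $\Pi_{ij}\le1/s_0$ for all cells, and
\[
1/s_0\ge\Pi_{i,j+2}\ge s_0^2\,\Pi_{ij}^2\,\lambda^{2\beta}\pi_{ij}.
\]
Therefore
\begin{equation}\label{cells}
\Pi_{ij}\le\min\bigl\{\pi_{ij},\,C\lambda^{-\beta}\pi_{ij}^{-1/2}\bigr\}.
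\end{equation}
Summing two geometric series in $j$, we find $1=\sup h\le\sum\Pi_{ij}\le C\lambda^{-2\beta/3}$. This bounds $\beta$.

\step{Step 3: narrow kernels.} For $R\le\frac54$ we use the cells of Step 2 with $s_0=\frac13$. Only $i=0$ carries mass, so $\pi_{0j}\ge c\lambda^{j\beta}$, and \eqref{cells} gives $h(x)\le Cx^{-\beta/2}$. On the other hand, \eqref{omega} and $\sum\Pi_{ij}\le C$ give
\[
h(x)\le C(p-\beta)+C\int_0^xy^{\beta-1}h(y)\de y.
\]
By Gronwall's lemma $h(x)\le C(p-\beta)e^{Cx^\beta}$. The two bounds are compatible with $\sup h=1$ only if $p-\beta\ge1/C$.
\end{proof}

\section{The two limit problems}\label{sect:limit}

We consider \eqref{ode} in two cases:
\begin{itemize}
\item[(G)] $\gamma=\infty$, and $\kappa$ is any probability measure of finite range;
\item[(D)] $1<\gamma<\infty$ and $\kappa=\delta_{1/2}$.
\end{itemize}
In both, $Q[\Phi]=G[\Phi]-\eta\Phi^2$ with $\eta=2^{1-\gamma}\in[0,1)$, so there is no advanced term. A solution is given by $U_\beta(x)=x^\beta H(x^\beta)$, where
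\begin{equation}\label{H}
H'(y)=\eta H(y)^2-\int(s\bar s)^\beta H(s^\beta y)H(\bar s^\beta y)\,\kappa(\mathrm ds),\qquad H(0)=1.
\end{equation}
The $n$-th coefficient of the power series of $H$ is analytic in $\beta$ and bounded by $2^n$ for $\operatorname{Re}\beta>0$. Away from the origin $H$ is continued by the method of steps. It is smooth in $(y,\beta)$ as long as it exists.

\begin{proposition}[The critical exponent]\label{prop:limit}
In each of the cases (G) and (D) there is $\bar\beta\in(0,p/2)$, equal to $1$ in case (G), with the following properties.
\begin{itemize}
\item[(i)] $U=U_{\bar\beta}$ is positive and decays exponentially, and $xU'/U$ is strictly decreasing.
\item[(ii)] For $\bar\beta<\beta<p$, $U_\beta$ is not a bounded positive function on $(0,\infty)$.
\item[(iii)] For $0<\beta<\bar\beta$, no bounded positive solution of \eqref{ode} tends to zero at infinity.
\item[(iv)] $\partial_\beta U_\beta|_{\beta=\bar\beta}$ is unbounded at infinity.
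\end{itemize}
\end{proposition}

\begin{proof}
Case (D) is proved in Appendix~\ref{sect:diag}. In case (G) we have $U_1=xe^{-\lambda x}$ with $\lambda=\int s\bar s\,\kappa(\mathrm ds)$, which gives (i).

Write a positive solution as $\Phi=x^\beta e^{-\ell}$, and put $P=\ell'=\beta G[\Phi]/(x\Phi)>0$. Let $Eg(x)$ be the mean of $sg(sx)+\bar sg(\bar sx)$ with respect to the probability measure proportional to $\Phi(sx)\Phi(\bar sx)\kappa(\mathrm ds)$. This is an average of $g$ over $[s_0x,qx]$, where $q=1-s_0$. Differentiation gives
\begin{equation}\label{P}
\frac{P'}P=\frac{\beta-1}x+P-EP.
\end{equation}

\step{Step 1: proof of (ii).} Let $\beta>1$ and $\Phi=U_\beta$. Near $0$, $P$ is bounded, hence increasing by \eqref{P}. As long as $P$ increases we have $P\ge EP$, and then $x^{1-\beta}P$ is nondecreasing. This therefore persists while $\Phi>0$. It follows that $EP\le q^{\beta-1}P$ and $P'\ge(1-q^{\beta-1})P^2$. So $P$ blows up at a finite point.

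\step{Step 2: proof of (iii).} Let $\beta<1$, and let $\Phi$ be bounded and positive with $\Phi(\infty)=0$. Set $\mathcal Lg=g'+P(Eg-g)$, so that $\mathcal LP=(\beta-1)P/x$. With $\tau=s_0/2$, the monotonicity of $\ell$ gives
\[
\mathcal Le^{\tau\ell}\le Pe^{\tau\ell}\bigl(\tau-s_0+s_0e^{-\tau(\ell(x)-\ell(x/2))}\bigr).
\]
By Lemma~\ref{lem:bounded}(c) this is negative for large $x$. For the remaining $x$ it is at most $CP$. Hence $g=P+\e e^{\tau\ell}$ satisfies $\mathcal Lg<0$ everywhere if $\e>0$ is small.

Now $g\to\infty$ at infinity. The same holds at the origin, where $P\ge c\Phi/x\ge cx^{\beta-1}$ by Lemma~\ref{lem:bounded}(a). At a minimum point of $g$ we get $\mathcal Lg\ge0$, a contradiction.

\step{Step 3: proof of (iv).} A dot denotes $\partial_\beta$ at $\beta=1$ along the family $U_\beta$. Since $P\equiv\lambda$ for $\beta=1$, equation \eqref{P} gives
\[
\dot P'=\lambda\bigl(1/x+\dot P-E\dot P\bigr).
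\]
Near $0$ we have $\dot P=\lambda\ln x+O(1)$. As in Step 1, it follows that $\dot P'>0$ everywhere. Then $\dot P'(x)\ge\lambda(1-q)x\min_{[qx,x]}\dot P'$, so $\dot P'$ attains no new minimum once $\lambda(1-q)x>1$. Thus $\dot P'\ge c>0$ for large $x$, and there
\begin{equation}\label{quad}
-\dot U/U=\dot\ell-\ln x\ge c'x^2.
\end{equation}

Suppose that $\dot U$ is bounded. Integrating its equation from infinity gives
\[
\dot U=2B_1(U,\dot U)-\int_x^\infty\frac xz\,U'(z)\de z.
\]
Also $xU'=2B_1(U,xU')$. Choose $X$ such that $U\le\frac14$ and $U'<0$ on $[s_0X,\infty)$. For large $A$, the function $Z=\dot U-AxU'$ is nonnegative on $[s_0X,X]$, and $Z\ge2B_1(U,Z)$ on $[X,\infty)$. Its negative part therefore satisfies $\sup_{[X,\infty)}Z_-\le\frac12\sup_{[X,\infty)}Z_-$, and so vanishes there. Hence $-\dot U/U\le Cx$, contrary to \eqref{quad}.
\end{proof}

\begin{lemma}[Solutions issuing from the origin]\label{lem:origin}
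In the cases (G) and (D) the following holds.
\begin{itemize}
\item[(a)] A positive solution of \eqref{ode} with $\Phi\le\frac18$ on $(0,1]$ is a dilate of $U_\beta$.
\item[(b)] Let $U$ be a dilate of $U_{\bar\beta}$, let $U'(x_0)\ne0$, and let $V$ and $a\in\R$ satisfy
\begin{equation}\label{lin}
xV'=\bar\beta\bigl(V-2Q(U,V)\bigr)+a\bigl(U-Q[U]\bigr),\qquad V(x_0)=0,
\end{equation}
with $V=O(x^{-N})$ at the origin for some $N$. If $a=0$, or if $V$ is bounded at infinity, then $V=0$ and $a=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\le x_1$,
\begin{equation}\label{back}
\Phi(x)=\Bigl(\frac x{x_1}\Bigr)^\beta\Phi(x_1)+\beta\int_x^{x_1}\Bigl(\frac xz\Bigr)^\beta Q[\Phi](z)\frac{\de z}z.
\end{equation}
In (a) this gives $\limsup_{x\to0}\Phi\le(\limsup_{x\to0}\Phi)^2$, so $\Phi(0^+)=0$. For small $x_1$, some dilate of $U_\beta$ agrees with $\Phi$ at $x_1$ and lies in $[0,\frac18]$ on $(0,x_1]$. By \eqref{back} the difference $D$ satisfies $\sup|D|\le\frac12\sup|D|$ on this interval. So $D$ vanishes there, and everywhere by the method of steps.

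In (b) let first $a=0$. Subtract a multiple of $xU'$ so that $V(x_1)=0$ at a small $x_1$. The linearization of \eqref{back} improves a bound $O(x^{-N})$, $N>0$, to $O(1+x^{\bar\beta-N})$. Hence $V$ is bounded near $0$, and then it vanishes as in (a). So every solution of the homogeneous equation with polynomial growth at the origin is a multiple of $xU'$. For general $a$ we obtain $V=a\,\partial_\beta U_\beta+cxU'$, with $U_\beta$ dilated like $U$. Proposition~\ref{prop:limit}(iv) and $V(x_0)=0$ give the conclusion.
\end{proof}

\section{Existence and uniqueness}\label{sect:main}

We measure long-range perturbations by
\[
\|\kappa\|_\gamma=\sup_{r>0}\int_{[r,2r]}\min\{1,\gamma s\}\,\kappa(\mathrm ds).
\]
This is finite for every kernel with $K(1,\zeta)\le C\zeta$ for $\zeta\ge1$.

\begin{theorem}[Kernels of arbitrary shape]\label{thm:main}
There is a function $\bar\gamma\colon[1,\infty)\to[1,\infty)$ with $\lim_{R\to1}\bar\gamma(R)=\bar\gamma(1)=1$ and the following property. For every $R\ge1$ and $\gamma_0>\bar\gamma(R)$ there is $\delta>0$ such that, for all $\gamma\ge\gamma_0$ and all probability measures $\kappa$ of range $R$:
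\begin{itemize}
\item[(i)] Equation \eqref{flux} has a localized solution for exactly one $b>0$, and $b>\frac2{\gamma-1}$. The solution is unique up to dilation, is positive, and decays exponentially.
\item[(ii)] For every $\kappa'\ge0$ with $\|\kappa'\|_\gamma\le\delta$, the kernel $\kappa+\kappa'$ has a positive gelling profile.
\end{itemize}
For fixed $R$, the exponent $b$ in (i) tends to $1$ as $\gamma\to\infty$, uniformly in $\kappa$.
\end{theorem}

We argue along sequences. Call $(\gamma_n,\kappa_n,\kappa_n')$ \emph{admissible} if the $\kappa_n$ are probability measures of a common range $R$, if $\|\kappa_n'\|_{\gamma_n}\to0$, and if one of the following holds:
\begin{itemize}
\item $\gamma_n\to\infty$ and $\kappa_n$ converges weakly;
\item $\gamma_n\to\gamma\in(1,\infty)$ and $\kappa_n$ has range $R_n\to1$.
\end{itemize}
The limit is a problem of type (G) or (D). We denote its critical exponent and its profile by $\bar\beta$ and $U$.

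\begin{lemma}[Existence]\label{lem:exist}
Along an admissible sequence, $\kappa_n+\kappa_n'$ has for large $n$ a positive gelling profile $\Phi_n$ with exponent $\bar\beta_n\to\bar\beta$. The $\Phi_n$ converge uniformly to a dilate of $U$, and $\Phi_n\le C\min\{x^\alpha,e^{-x}\}$ with $\alpha=\frac34\bar\beta$.
\end{lemma}

\begin{proof}
Dilate $U$ so that $U\le C\min\{x^{\bar\beta},e^{-2x}\}$. Let $w(x)=\min\{x,1/x\}^\alpha$ and $W=we^{-x}$. Let $\mathcal X$ be the space of continuous functions with finite norm $\|v\|=\sup|v|/W$.

\step{Step 1: bilinear estimates.} For $\beta$ near $\bar\beta$, large $n$ and $j=0,1,2$,
\[
\bigl|\partial_\beta^j\bigl[\beta(x/z)^\beta\omega\bigr]\bigr|\le C(x/z)^{4\bar\beta/5}\bigl(\one_{\bar sz\le x}+\min\{1,\gamma_ns\}\bigr).
\]
Here we used $\ln(1/\bar s)\le2s$, and $\ln(1/s)\le\ln(z/x)$ when $sz>x$. For $z\ge x$ and any measure $\kappa$ we also have
\[
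W(sz)W(\bar sz)\le CW(x)(z/x)^\alpha w(sz),\qquad\int\min\{1,\gamma_ns\}\,w(sz)\,\kappa(\mathrm ds)\le C\|\kappa\|_{\gamma_n}.
\]
The interval $x\le z\le x/\bar s$ has logarithmic length at most $2s$, and $\alpha<\frac45\bar\beta$. It follows that the operator of $\kappa$ satisfies
\begin{equation}\label{bilinear}
\|\partial_\beta^jB_\beta(v_1,v_2)\|\le C\|\kappa\|_{\gamma_n}\|v_1\|\,\|v_2\|,\qquad j=0,1,2.
\end{equation}
In particular the contribution of $\kappa_n'$ tends to zero in norm.

\step{Step 2: compactness.} Let $B^n_\beta$ be the operator of $\kappa_n$, let $B_\beta$ be that of the limit problem, and put $L_nv=2B^n_{\bar\beta}(U,v)$. For $\|v\|\le1$ the functions $L_nv$ are uniformly Lipschitz in $\ln x$, and
\begin{equation}\label{gain}
|L_nv|\le C\min\{x^{\bar\beta},e^{-(1+s_0)x}\}.
\end{equation}
The right-hand side is $o(W)$ at $0$ and at $\infty$. So these functions, for all $n$ together, form a precompact subset of $\mathcal X$. For fixed $v$, $L_nv\to2B_{\bar\beta}(U,v)$ pointwise, hence in $\mathcal X$. In the same way $B^n_{\bar\beta}(U,U)\to U$ and $\partial_\beta B^n_{\bar\beta}(U,U)\to\partial_\beta B_{\bar\beta}(U,U)$ in $\mathcal X$.

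\step{Step 3: solving the equation.} Fix $x_0$ with $U'(x_0)\neq0$. The operators
\[
M_n(v,a)=\bigl(v-L_nv-a\,\partial_\beta B^n_{\bar\beta}(U,U),\ v(x_0)\bigr)
\]
on $\mathcal X\times\R$ are compact perturbations of the identity. Suppose that $M_n(v_n,a_n)\to0$ along a sequence of unit vectors. By Step 2 a subsequence converges to a nonzero bounded solution of \eqref{lin}, which Lemma~\ref{lem:origin}(b) excludes. So $M_n^{-1}$ exists and is uniformly bounded for large $n$.

Let $\hat B^n_\beta$ be the operator of $\kappa_n+\kappa_n'$, and
\[
\mathcal F_n(v,a)=\bigl(U+v-\hat B^n_{\bar\beta+a}(U+v,U+v),\ v(x_0)\bigr).
\]
Then $\mathcal F_n(0)\to0$ and $D\mathcal F_n(0)-M_n\to0$. By \eqref{bilinear}, $D\mathcal F_n$ is uniformly Lipschitz near $0$. The contraction principle, applied to $\mathrm{Id}-M_n^{-1}\mathcal F_n$, gives zeros $(v_n,a_n)\to0$. Put $\Phi_n=U+v_n$ and $\bar\beta_n=\bar\beta+a_n$. In the last two steps we write $\Phi$ and $\beta$ for these.

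\step{Step 4: positivity.} Since $\omega>0$,
\[
\Phi_-\le2\hat B^n_\beta(\Phi_+,\Phi_-)\le L_n\Phi_-+o(1)\|\Phi_-\|W.
\]
By \eqref{gain}, $L_n\Phi_-\le\frac12\|\Phi_-\|W$ outside a fixed compact interval. On that interval $\Phi_-=0$ for large $n$. Hence $\Phi_-\equiv0$.

If $\Phi(x)=0$, then $\Phi(sz)\Phi(\bar sz)=0$ for all $z\ge x$ and $s\in\operatorname{supp}\kappa_n$. As $\Phi>0$ on $[s_0,1]$, this excludes $x\le1$. The choice $z=x$ excludes a first zero $x>1$.

\step{Step 5: behaviour at the origin.} Divide \eqref{fix} by $x^\beta$ and let $x\to0$. Note that $2\alpha>\beta$ and $\int s^{1+\alpha}\de(\kappa_n+\kappa_n')<\infty$. The region $\bar sz\le x$ contributes $O(x^{2\alpha-\beta})$. In the rest $\omega\le\gamma_ns$, and dominated convergence gives
\[
x^{-\beta}\Phi(x)\to\beta\int(\kappa_n+\kappa_n')(\mathrm ds)\,(1-s^{\gamma_n-\beta}-\bar s^{\gamma_n-\beta})\int_0^\infty\Phi(sz)\Phi(\bar sz)\frac{\de z}{z^{1+\beta}}\in(0,\infty).\qedhere
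\]
\end{proof}

For uniqueness, the main point is to exclude solutions made of several distant copies of $U$. Locally uniform convergence does not detect these.

\begin{lemma}[Uniqueness]\label{lem:unique}
Consider an admissible sequence with $\kappa_n'=0$, and let $\Psi_n$ be localized solutions with exponents $\beta_n$. Then for large $n$ we have $\beta_n=\bar\beta_n$, and $\Psi_n$ is a dilate of $\Phi_n$.
\end{lemma}

\begin{proof}
Put $a_n=\beta_n-\bar\beta_n$, $N=2\bar\beta$ and $\e=s_0^N/8$.

\step{Step 1: $a_n\to0$.} By Lemma~\ref{lem:beta}, $\beta_n$ stays in a compact subset of $(0,\infty)$ and $\gamma_n-1-\beta_n\ge c$ for large $n$. By Lemma~\ref{lem:bounded}, $\Psi_n\le C$. Hence any sequence of dilates of $\Psi_n$ has a subsequence which converges in $C^1_{\rm loc}$ to a bounded solution of the limit problem, with $\beta_n\to\beta\in(0,p)$.

Place at $x=1$ the first point where $\Psi_n=\e$. The limit is positive, and is a dilate of $U_\beta$ by Lemma~\ref{lem:origin}(a). So $\beta\le\bar\beta$ by Proposition~\ref{prop:limit}(ii). Now place the last such point at $x=1$. The limit tends to zero at infinity by \eqref{sup}, so $\beta\ge\bar\beta$ by Proposition~\ref{prop:limit}(iii).

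\step{Step 2: gaps.} Dilate $U$ and $\Phi_n$ so that they first reach $\e$ at $x=1$. Then $\{U\ge\e\}=[1,x_*]$, with $U'\neq0$ at both ends. Moreover $\Phi_n\to U$ uniformly and $\Phi_n\le C\min\{x^\alpha,e^{-cx}\}$.

A \emph{gap} is a connected component $(x_1,x_2)$ of $\{\Psi_n<\e\}$. Its \emph{length} is $x_2/x_1\in(1,\infty]$. Given a gap of length $\Lambda$ with $x_2<\infty$, dilate $\Psi_n$ so that $x_2=1$, and set $v=\Psi_n-\Phi_n$. We claim that there is $C_1$ such that, if $n$ and $\Lambda$ are large enough, there is a next gap, and its length $\Lambda'$ satisfies
\begin{align}
|a_n|+\sup\frac{|v|}{1+x^{-N}}&\le C_1\Lambda^{-N}&&\text{if }\Lambda'=\infty,\label{last}\\
(\Lambda')^{-\beta_n}&\le C_1\bigl(|a_n|+\Lambda^{-N}\bigr)&&\text{if }\Lambda'<\infty.\label{next}
\end{align}

We prove this by contradiction, along a sequence with $n\to\infty$ and $\Lambda\to\infty$. By Lemma~\ref{lem:origin}(a), $\Psi_n\to U$ in $C^1_{\rm loc}$. So the next gap exists, its left end tends to $x_*$, and $\Lambda'\to\infty$. Furthermore $|v|\le\e$ on the two gaps and between them. With $B=B^n_{\beta_n}$, the estimate \eqref{bilinear} gives
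\begin{equation}\label{v}
v=2B(\Phi_n,v)+B(v,v)+O(|a_n|),\qquad v(1)=0.
\end{equation}

We shall use the following observation twice. Suppose that $\sigma=\sigma_n>0$ satisfies $|a_n|\le C\sigma$ and $|v|\le C\sigma(x^{-N}+x^{\beta_n})$. Subtract the equations \eqref{ode} for $\Psi_n$ and $\Phi_n$. Along a subsequence, $(v/\sigma,a_n/\sigma)$ then converges locally uniformly to a solution $(V,a)$ of \eqref{lin} with $x_0=1$. If $V=0$, the decay of $\Phi_n$ at both ends gives, uniformly in $x$,
\begin{equation}\label{small}
B(\Phi_n,|v|)=o(\sigma)(1+x^{-N}).
\end{equation}

\step{Step 3: proof of \eqref{last}.} Let $\sigma$ be the left-hand side, and suppose that $\sigma>0$ and $\Lambda^{-N}=o(\sigma)$. The limit $V$ is bounded at infinity. By Lemma~\ref{lem:origin}(b), $V=0$ and $a_n=o(\sigma)$.

For $s_0x\ge1/\Lambda$ we have
\[
B(|v|,|v|)(x)\le\e\sigma\bigl(1+(s_0x)^{-N}\bigr)\le\tfrac18\sigma(1+x^{-N}).
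\]
For $s_0x<1/\Lambda$ we have $B(|v|,|v|)\le C\le C'\Lambda^{-N}x^{-N}=o(\sigma)x^{-N}$. Inserting these bounds and \eqref{small} in \eqref{v} gives $\sigma\le(\frac18+o(1))\sigma$, which is impossible.

\step{Step 4: proof of \eqref{next}.} Now let $\sigma=\sup|v|/(x^{-N}+x^{\beta_n})$. Evaluating at the right end of the next gap shows that $\sigma\ge c(\Lambda')^{-\beta_n}$. So if \eqref{next} fails, we may assume that $|a_n|+\Lambda^{-N}=o(\sigma)$. Then $a=0$, and $V=0$ by Lemma~\ref{lem:origin}(b).

By \eqref{v} and \eqref{small}, $B(v,v)(1)=o(\sigma)$. Since $\Psi_n\ge0$, we have $v_-\le\Phi_n$. Hence, at $x=1$,
\[
B(|v|,|v|)=B(v,v)+4B(v_+,v_-)\le B(v,v)+4B(\Phi_n,|v|)=o(\sigma).
\]
As $c\le\omega\le1$, the part of the integral $B(|v|,|v|)(x)$ over $z\ge1$ is then $o(\sigma)x^{\beta_n}$, uniformly in $x>0$. The part over $z<1$ is at most $(\frac14+o(1))\sigma x^{-N}$, by the two estimates of Step 3. Thus \eqref{v} gives $\sigma\le(\frac14+o(1))\sigma$, again a contradiction.

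\step{Step 5: conclusion.} Fix a large $n$, so that $N\ge\frac32\beta_n$ and $|a_n|$ is small. The gap adjacent to the origin has length $\Lambda_0=\infty$. By \eqref{next} and induction, the successive gaps satisfy $\Lambda_j^{-\beta_n}\le2C_1|a_n|$. In particular all of them are long enough for the claim to apply. Since $\Psi_n(\infty)=0$, we reach the unbounded gap after finitely many steps. Then \eqref{last} gives $|a_n|\le C_1(2C_1|a_n|)^{3/2}$, so $a_n=0$. Consequently $\Lambda_1=\infty$, and \eqref{last} with $\Lambda=\infty$ gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar\gamma(R)$ be the infimum of the $\gamma_0>1$ for which (i) and (ii) hold with some $\delta>0$.

If $\bar\gamma(R)=\infty$, there are counterexamples of range $R$ with $\gamma_n\to\infty$ and $\|\kappa_n'\|_{\gamma_n}\to0$. If $\bar\gamma(R_n)>\gamma_0>1$ for a sequence $R_n\to1$, $R_n\ge1$, there are counterexamples of range $R_n$ with $\gamma_n\ge\gamma_0$ and $\|\kappa_n'\|_{\gamma_n}\to0$. We take $\kappa_n'=0$ when it is (i) that fails. In both cases a subsequence is admissible. This contradicts Lemmas~\ref{lem:exist} and~\ref{lem:unique} and the inequality $\bar\beta<p/2$.

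The last assertion follows in the same way, since $\bar\beta=1$ in case (G).
\end{proof}

Perturbing a profile $\Phi$ by $(T-t)^{-\lambda}V(x)$ and linearizing leads to the eigenvalue problem
\[
V=T(\lambda)V,\qquad T(\lambda)V=\tfrac2{1+\lambda}B_{(1+\lambda)\beta}(\Phi,V).
\]
This is the integrated form of $(1+\lambda)V-bxV'=2Q(\Phi,V)$. Dilations and shifts of the gelation time account for the eigenvalues $0$ and $1$.

\begin{proposition}[Instability near the diagonal]\label{prop:unstable}
Fix $\gamma>1$ and $j\in\mathbb N$. If $R-1$ and $\|\kappa'\|_\gamma$ are small enough, the profile of $\kappa+\kappa'$ constructed above has at least $j$ non-real eigenvalues with $\operatorname{Re}\lambda>\frac12$ and eigenfunctions in the complexification of $\mathcal X$.
\end{proposition}

\begin{proof}
In case (D), $T(\lambda)V=2\bar\beta\int_x^\infty(x/z)^{(1+\lambda)\bar\beta}Q(U,V)\de z/z$. For $\operatorname{Re}\lambda>0$ this is an analytic family of compact operators, and its norm tends to zero as $\lambda\to+\infty$. So the eigenvalues are isolated. If $\tau\in\frac{2\pi}{\ln2}\mathbb Z$, multiplication by $x^{i\tau}$ commutes with $Q(U,\cdot)$. Hence $V=x^{i\tau}(U-xU'/\bar\beta)$ is an eigenfunction, with eigenvalue $\lambda_\tau=1+i\tau/\bar\beta$.

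Take an admissible sequence with limit (D), with operators $T_n(\lambda)$, and a small disc around $\lambda_\tau$. Since $2\bar\beta<p$, Steps 1 and 2 of Lemma~\ref{lem:exist} apply to the exponents $(1+\lambda)\bar\beta_n$ for $\lambda$ in the disc. Thus $I-T_n$ is Fredholm of index zero there. As in Step 3 of that lemma, its inverse is uniformly bounded on the boundary circle. If the disc contained no eigenvalue, the maximum principle would give the same bound at the centre. This is impossible for large $n$, because $(I-T_n(\lambda_\tau))V\to0$.
\end{proof}

\section{Kernels of infinite range}\label{sect:infinite}

In this section $K$ is a function, written as
\[
K(y,z)=y^pz\,k\bigl(\ln(z/y)\bigr)\qquad\text{for }y\le z.
\]
For a gelling profile we put $u(t)=\beta\Phi(e^t)$. The next lemma shows that strong interactions between distant sizes limit the local integrals of $u$.

\begin{lemma}[A necessary condition]\label{lem:speed}
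Given $\gamma>1$ and $c,n,\vartheta>0$, there is $w$ with the following property. If $k\ge c$ on $[0,1]$ and $k\ge\vartheta$ on some interval of length $w$, then every gelling profile with $\beta<p$ satisfies $\int_t^{t+n}u\le2/\vartheta$ for all $t$.
\end{lemma}

\begin{proof}
All constants depend only on $\gamma,c,n,\vartheta$. Let $F=\beta x^{-\gamma-1}\Phi$ and $g=x^2F$. By \eqref{flux},
\begin{equation}\label{g}
g(x)\ge\int_0^x\int_{x-y}^\infty yK(y,z)F(y)F(z)\de z\de y.
\end{equation}
If the conclusion fails, then after a dilation $\vartheta\int_{e^{-n}}^1y^\gamma F(y)\de y>2$.

\step{Step 1: a lower bound.} For some $y_0\in[e^{-n},1]$, the integral of $F$ over $[y_0,\frac54y_0]$ is bounded below. By \eqref{g}, so is $g$ on $[\frac54y_0,2y_0]$. Inequality \eqref{g} also extends a lower bound on an interval $[x_1,x_2]$ to one on $[x_1,\frac32x_2]$. Hence $g\ge c_0>0$ on $[4,8]$.

For $x\ge8$, \eqref{g} gives $g(x)\ge c_1x^{-2}\min_{[x/2,\,x/2+1]}g^2$. By induction, for $\lambda\ge0$ and $x_0\ge8$, the bound
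\begin{equation}\label{prop}
g(x)\ge16c_1^{-1}x^2e^{-\lambda(x-2)}
\end{equation}
extends from $[x_0/2,x_0]$ to $[x_0/2,\infty)$. Taking $x_0=8$ and $\lambda$ large, we get $g(x)\ge e^{-Cx}$ for $x\ge4$.

\step{Step 2: growth.} Let $k\ge\vartheta$ on $[L,L+w]$, and set $X=5e^L$ and $X'=e^{L+w-n}$. For $X\le x\le X'$, \eqref{g} gives
\[
g(x)\ge\vartheta\int_{e^{-n}}^1y^pF(y)\int_{x-y}^xg(z)\de z\de y.
\]
Since $1-e^{-y}\ge y/2$ on $[0,1]$, the minimum of $e^{-x}g(x)$ over $[X-1,X']$ cannot be attained in $[X,X']$. Hence $g(x)\ge e^{x-CX}$ on $[X,X']$. If $w$ is large, so is $X'/X$, and \eqref{prop} holds with $\lambda=0$ on $[X'/2,X']$. It then holds for all larger $x$, although $g$ is bounded at infinity.
\end{proof}

\begin{corollary}[Power-law kernels]\label{cor:power}
For $\gamma_0>1$ and $A\ge1$ there is $\mu_0>0$ with the following property. Let $K$ be homogeneous of degree $\gamma=\mu+\nu\ge\gamma_0$, with $\mu\ge\mu_0$ and
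\[
A^{-1}y^\mu z^\nu\le K(y,z)\le Ay^\mu z^\nu\qquad\text{for }y\le z.
\]
Then $K$ has a gelling profile if and only if $\nu\le1$.
\end{corollary}

\begin{proof}
If $\nu>1$, then $k\to\infty$. Lemmas~\ref{lem:range} and~\ref{lem:speed}, with $\vartheta$ arbitrarily large, exclude a profile.

Let $\nu\le1$. Choose $R>1$ with $\bar\gamma(R)<\gamma_0$, and $s_1\in(s_0,\frac12)$. Up to a factor $A$, the density of $\kappa$ is $s^{-2}$ times the increasing function $s^{1-\nu}\bar s^{-1-\mu}$. Since $\gamma\le\mu+1$,
\[
\frac{\|\kappa|_{(0,s_0)}\|_\gamma}{\kappa([s_0,\frac12])}\le C(\mu+1)\Bigl(\frac{1-s_1}{1-s_0}\Bigr)^{1+\mu}.
\]
The right-hand side tends to zero as $\mu\to\infty$, so Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{theorem}[A kernel without gelling profile]\label{thm:non}
For every $\gamma>1$ there is a continuous, strictly positive, symmetric kernel of homogeneity $\gamma$, with $K(1,z)=o(z)$ as $z\to\infty$, which has no gelling profile for any $b>0$.
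\end{theorem}

\begin{proof}
The kernel has long but very sparse windows of strong interaction. Their length forces $u$ to be small, and their sparseness prevents such a small $u$ from decaying. All constants $C$ depend only on $\gamma$.

\step{Step 1: the kernel.} Let $\e\in(0,1)$, to be fixed below. Let $w_n$ be given by Lemma~\ref{lem:speed} for $c=\frac\e{4e}$, $n\in\mathbb N$ and $\vartheta=n^{-1/8}$. Take continuous functions $0\le k_n\le n^{-1/8}$, supported in disjoint intervals of length $w_n+2$ and equal to $n^{-1/8}$ on intervals of length $w_n$. Put
\[
k(r)=\min\Bigl\{1,\ \frac\e4e^{-r}+\sum_nk_n(r)\Bigr\}.
\]
Then $k\to0$. If the supports are placed far enough out,
\begin{equation}\label{sparse}
\sum_{0\le j\le\ell}\max_{[j,j+1]}k\le\e\ell^{1/4}\qquad\text{for all }\ell\ge1.
\end{equation}

Suppose that a gelling profile exists. By Lemmas~\ref{lem:range} and~\ref{lem:speed}, $\beta<p$ and $\int_t^{t+n}u\le2n^{1/8}$ for all $t$ and $n$. Equation \eqref{flux} reads $u=(p-\beta)m+\mathcal J$, where $m(t)=\int_0^\infty e^{-pr}u(t+r)\de r$ and $\mathcal J(t)=\beta^2J(e^t)$. Thus $m'=\beta m-\mathcal J\le\beta m$, and
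\begin{equation}\label{unit}
\int_t^{t+1}u\le Cm(t)\le C\beta\int_{t-1/\beta}^tm\le C\beta^{7/8}.
\end{equation}

\step{Step 2: a dual inequality.} Let $v(t)=\int_0^\infty k(r)u(t-r)\de r$ and $C_0=4^\gamma$. Let $\chi>0$ be locally Lipschitz, with $|\chi'|\le p\chi$ and $\chi=O(1+e^{-\beta t/2})$. We claim that
\begin{equation}\label{dual}
\int_\R u(\beta\chi+\chi')\le C_0\int_\R uv\chi.
\end{equation}
Indeed, $m\chi\to0$ at $\pm\infty$, so an integration by parts turns the left-hand side into $\int\mathcal J(p\chi+\chi')$. With $\phi(x)=x^\gamma\chi(\ln x)$ and $F=\beta x^{-\gamma-1}\Phi$, Tonelli's theorem shows that this equals
\[
\iint_{y<z}K(y,z)F(y)F(z)\bigl[\phi(y+z)-\phi(y)-\phi(z)\bigr]\de y\de z.
\]
Since $x\phi'\le2\gamma\phi$, the bracket is at most $C_0\frac yz\phi(z)$. This proves \eqref{dual}.

\step{Step 3: the test function.} Taking $\chi=1$ and using $k\le1$, we get $\int u\ge\beta/C_0$. Translate so that $\int_{-\infty}^0u=\beta/(4C_0)$. Then $C_0v\le\frac\beta4+v_1$, where $v_1(t)=C_0\int_0^tk(r)u(t-r)\de r$ for $t>0$ and $v_1(t)=0$ otherwise. By Step 1, for $\ell\ge1$,
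\[
\sup_{[0,\ell]}v_1\le C\e\beta^{7/8}\ell^{1/4},\qquad\int_0^\ell v_1\le C\e\ell^{3/8}.
\]

Let $D\ge1+p^2$ and $\ell=D\beta^{-2}$. If $\e$ is small, depending only on $D$ and $\gamma$, these two quantities are at most $p$ and $\beta\ell/4$ respectively, for every $\beta\in(0,p)$. Define $\chi$ by
\[
\chi(0)=1,\qquad\chi'/\chi=v_1\one_{t<\ell}-\beta/2.
\]
Then $\chi\ge1$ for $t\le0$, and $\chi\le e^{-\beta t/4}$ for $t\ge\ell$. From \eqref{dual} and \eqref{unit},
\[
\frac{\beta^2}{16C_0}\le\frac\beta4\int u\chi\le\int_\ell^\infty uv_1\chi\le C\int_\ell^\infty te^{-\beta t/4}\de t\le C\beta^{-2}e^{-D/(8\beta)}\le\frac{C\beta^2}{D^4}.
\]
Choosing first $D$ large and then $\e$ small, both depending only on $\gamma$, we reach a contradiction.
\end{proof}

\appendix
\section{The diagonal limit problem}\label{sect:diag}

\begin{proof}[Proof of Proposition~\ref{prop:limit} in case (D)]
Let $q=2^{-\beta}$ and $q_0=\sqrt\eta$. The range $0<\beta<p/2$ corresponds to $q_0<q<1$, and \eqref{H} reads $H'=\eta H^2-q^2H(qy)^2$. In this range $H$ exists and decreases up to its first zero $y_*\in(0,\infty]$; this is \cite[Lemma~2.1]{BNV}, after rescaling $y$. On $[0,y_*)$ set
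\[
r=-\frac{H'}H,\qquad\rho=\frac{q^2H(qy)^2}{H}=r+\eta H,\qquad g=r+\frac{\eta Hr}\rho-2q\,r(qy).
\]
Then $r(0)=q^2-\eta>0$, and
\begin{equation}\label{rg}
\rho'=\rho\bigl(r-2q\,r(qy)\bigr),\quad r'=\rho g,\quad g'=\Bigl(1+\frac{\eta^2H^2}{\rho^2}\Bigr)\rho g-\frac{\eta Hr^3}{\rho^2}-2q^2r'(qy).
\end{equation}
If $g\ge0$ on $[0,y_*)$, then $g>0$ there, because $g'<0$ at any zero. Let $\mathcal A$ be the set of $q\in(q_0,1)$ for which $y_*<\infty$ and $g>0$ on $[0,y_*)$.

\step{Step 1: $\mathcal A$ is not empty.} Let $c=\eta(1-q_0)/4$, and fix $Y$ with $e^{-c(1-q_0)Y}<\frac14$. For $q=q_0$ we have $H\equiv1$. So for $q$ close to $q_0$,
\[
\rho\ge\eta/2\quad\text{and}\quad1+\eta H/\rho-2q\ge1-q_0\qquad\text{on }[0,Y].
\]
We show by continuity that $r'>cr$ on $[0,y_*)$. Assume $r'\ge cr$ on $[0,y)$. If $y\le Y$, then $g\ge(1-q_0)r$ and $r'\ge2cr$ at $y$. If $y>Y$, then $r(q\,\cdot)\le r/4$ on $[Y,y]$. On that interval $\rho$ increases and $g\ge r/2$, so $r'\ge\eta r/4>cr$. This proves the claim. It also gives $r'\ge r^2/2$ beyond $Y$. Hence $y_*<\infty$ and $q\in\mathcal A$.

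\step{Step 2: proof of (i).} The set $\mathcal A$ is open. Indeed, $H$ vanishes transversally at $y_*$, and near $y_*$ the function $r$ is large while $r(qy)$ is bounded, locally uniformly in $q$. Next, $g(0)=r(0)(1+\eta q^{-2}-2q)$ is negative for $q$ near $1$. So $\bar q=\sup\mathcal A$ is less than $1$ and does not belong to $\mathcal A$.

For $q=\bar q$ we have $g\ge0$ by continuity, hence $g>0$, and therefore $y_*=\infty$. Thus $r'>0$ and $H\le e^{-r(0)y}$. Define $\bar\beta$ by $2^{-\bar\beta}=\bar q$. Then $U$ decays exponentially by Lemma~\ref{lem:bounded}(c), and $xU'/U=\bar\beta(1-yr(y))$ has a negative derivative.

\step{Step 3: sign changes.} From now on we use $z=\beta\ln x$, $d=\beta\ln2$ and $\vphi(z)=\Phi(x)$, so that
\[
\vphi'=\vphi+\eta\vphi^2-\vphi(z-d)^2.
\]
A bounded solution satisfies
\begin{equation}\label{avg}
\vphi(z)=\int_{-d}^\infty e^{-t}\bigl(e^{-d}-\eta\one_{t>0}\bigr)\vphi(z+t)^2\de t.
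\end{equation}
For $\beta<p$ the weight is positive and has mass $1-\eta$. Applying Fatou's lemma to a bounded positive solution, and evaluating \eqref{avg} at the maximum of $U$, we find
\begin{equation}\label{liminf}
\liminf_{z\to\pm\infty}\vphi\le\frac1{1-\eta}<\max U.
\end{equation}

Say that a function has a \emph{descent} if it is positive at some point and negative at a later point. We use the following fact.
\begin{itemize}
\item[$(*)$] Let $D$ be bounded, with $D'=g_1D-g_2D_0(\cdot-d)$, where $g_1\ge1$ and $g_2\ge0$. If $D_0$ has no descent, neither has $D$.
\end{itemize}
Indeed, $D\exp(-\int_0^zg_1)$ is first nondecreasing and then nonincreasing, and it tends to zero at $+\infty$.

\step{Step 4: proof of (ii) and (iii).} Let $0<\beta_2<\beta_1<p$. Assume that $\vphi_1$, corresponding to $U_{\beta_1}$, is bounded and positive. Assume that $\vphi_2$ is a bounded positive solution for $\beta_2$ with $\vphi_2(+\infty)=0$. We show that $D_a=\vphi_1(\cdot+a)-\vphi_2$ has no descent for any $a\in\R$.

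By Lemma~\ref{lem:bounded}(c) there are $c_0>0$ and $z_2$ such that $(\ln\vphi_2)'\le1-c_0$ and $\vphi_2\le\exp(-c_02^{z/d_2})$ on $[z_2,\infty)$. Choose $z_1$ with $(\ln\vphi_1)'>1-c_0$ on $(-\infty,z_1]$. By \eqref{avg}, $\vphi_1(z)\ge c\min_{[z-d_1,z-d_2]}\vphi_1^2$. Induction then gives $\vphi_1\ge\exp(-C2^{z/d_2})$ on $[z_1,\infty)$. Finally $\vphi_1\le Ce^z$, and $\vphi_2\ge ce^z$ on $(-\infty,z_2]$ by Lemma~\ref{lem:bounded}(a).

For very negative $a$ it follows that $D_a<0$ on $(-\infty,z_2]$, that $\vphi_1(\cdot+a)/\vphi_2$ increases on $[z_2,z_1-a]$, and that $D_a>0$ on $[z_1-a,\infty)$. Such a $D_a$ has no descent. Subtracting the two equations shows that $(*)$ applies with $D=D_a$, with $D_{a-(d_1-d_2)}$ as the delayed function, and with $d=d_2$. Since $d_1>d_2$, the property extends to all $a$.

If (ii) fails, take $\beta_2=\bar\beta$ and let $z_*$ be the maximum point of $\vphi_2$. By \eqref{liminf} there are arbitrarily large $a$ with $D_a(z_*)<0$. But $D_a(-a)>0$ for large $a$, which gives a descent.

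If (iii) fails, take $\beta_1=\bar\beta$ and let $z_*$ be the maximum point of $\vphi_1$. By \eqref{liminf} there are arbitrarily large $a$ with $D_a(z_*-a)>0$. But $D_a(0)<0$ for large $a$, which again gives a descent.

\step{Step 5: proof of (iv).} Let $\vphi(z;d)=e^zH(e^z)$, and let $v=\partial_d\vphi$ at $d=\bar\beta\ln2$. Since $\partial_\beta U_\beta=\vphi'\ln x+v\ln2$, it suffices to show that $v$ is unbounded. Suppose that it is bounded. The functions $v_A=v-A\vphi'$ satisfy
\begin{equation}\label{vA}
v_A'=(1+2\eta\vphi)v_A-2\vphi(z-d)\,v_{A+1}(z-d).
\end{equation}
By Step 2, $\vphi'$ has a single zero. It is simple, and $\vphi'$ passes there from positive to negative values. Also $v=O(e^{2z})$ and $\vphi'\sim e^z$ at $-\infty$.

Choose $Z$ such that $\vphi\le\frac14$ and $\vphi'<0$ on $[Z-d,\infty)$. For large $A$, the function $v_A$ has no descent on $(-\infty,Z]$ and is positive on $[Z-d,Z]$. On $[Z-d,\infty)$ we have $v_{A+1}\ge v_A$. Integrating \eqref{vA} from $+\infty$ therefore gives $\sup_{[Z,\infty)}(v_A)_-\le\frac12\sup_{[Z,\infty)}(v_A)_-$. So $v_A\ge0$ on $[Z,\infty)$, and $v_A$ has no descent on $\R$.

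By $(*)$ and \eqref{vA}, none of the functions $v_{A-n}$, $n\in\mathbb N$, has a descent. But $v_{A-n}/n\to\vphi'$, which has one.
\end{proof}

\end{document}
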